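\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm(\arabic*)}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\mathbf{k}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dashto}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
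\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\subjclass[2020]{Primary 14E07; Secondary 14E05, 14G27, 14J26}
\keywords{Cremona group; normal subgroups; Picard lattice; root systems; Galois action; non-closed fields}

\title{Roots and signs in the Cremona group over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's theorem that the plane Cremona group over a perfect field $\kk$ with $[\kb:\kk]>2$ maps onto an infinite direct sum of groups of order two. The homomorphism is read off from the Galois action on the Picard lattice of a resolution, without Sarkisov links, generators or relations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The plane Cremona group $\Bir_\kk(\PP^2)$ consists of the birational self-maps of the projective plane that are defined over a field $\kk$. It is never simple, by work of Cantat and Lamy \cite{CL13} and of Lonjou \cite{Lon16}. Whether it has a non-trivial abelian quotient depends on $\kk$. There is none if $\kk$ is algebraically closed. Zimmermann found such quotients over the real numbers \cite{Zim18}, and Lamy and Zimmermann found them over perfect fields with a Galois extension of degree $8$ \cite{LZ20}. Schneider \cite{Sch22}, adapting the higher-dimensional method of Blanc, Lamy and Zimmermann \cite{BLZ21}, then treated all perfect fields with $[\kb:\kk]>2$. The purpose of this note is to prove her theorem directly from the description of the Picard group of a blow-up.

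\begin{theorem}\label{theorem:Main}
Let $\kk$ be a perfect field with $[\kb:\kk]>2$, and let $I$ be the set of integers $n\geq3$ that occur as the degree of an irreducible polynomial over $\kk$. Then $I$ is infinite, and there is a surjective group homomorphism
\[
\chi\colon\Bir_\kk(\PP^2)\twoheadrightarrow\bigoplus_{I}\ZZ/2\ZZ
\]
that is trivial on $\Aut_\kk(\PP^2)=\PGL_3(\kk)$ and remains surjective on the subgroup
\[
J=\{(x,y)\mapsto(xp(y),y)\mid p\in\kk(y)\setminus\{0\}\}.
\]
Consequently $\Bir_\kk(\PP^2)$ is neither perfect nor simple.
\end{theorem}

This is \cite[Theorem 1]{Sch22}, except that the construction there uses degrees $n\geq16$. That proof, like its extension to imperfect fields by Bernasconi, Fanelli, Schneider and Zimmermann \cite{BFSZ24}, decomposes a map into Sarkisov links and counts the links of a certain kind. The difficulty is to show that the count respects all relations between links. This is done in \cite{Sch22} by estimating the growth of linear systems, and in \cite{BFSZ24} by means of the elementary relations coming from rank $3$ fibrations.

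We define $\chi$ without decomposing the map. A resolution of $\varphi\in\Bir_\kk(\PP^2)$ is a surface $Z$ with two birational morphisms to $\PP^2$, and hence with two sets of exceptional classes. For either set, the differences of Galois conjugate classes form a root system, with one component of type $A_{n-1}$ for each orbit of size $n\geq 2$. The key observation is that \emph{this root system depends only on $Z$}. It follows that each orbit $\omega$ of size $n\geq3$ in the first set is a translate of either $\omega'$ or $-\omega'$, for an orbit $\omega'$ in the second set. In the latter case we say that $\omega$ is \emph{reversed}, and $\chi$ counts the reversed orbits modulo $2$.

It costs nothing to work with all \emph{split} surfaces, that is, rational surfaces whose geometric Picard group has trivial Galois action.

\begin{theorem}\label{theorem:Groupoid}
Let $\kk$ be a perfect field and $n\geq3$. For a birational map $\varphi$ between split surfaces, the parity $\chi_n(\varphi)\in\ZZ/2\ZZ$ of the number of reversed orbits of size $n$ does not depend on the resolution of $\varphi$. For composable maps,
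\[
\chi_n(\psi\circ\varphi)=\chi_n(\psi)+\chi_n(\varphi).
\]
\end{theorem}

Theorem~\ref{theorem:Main} follows because an elementary transformation of a ruled surface replaces each exceptional class $e$ by $F-e$, where $F$ is the class of a fiber, and so reverses the orbit that it blows up. Remembering the field of definition of an orbit, rather than just its size, gives a little more.

\begin{theorem}[Refinement of Theorem~\ref{theorem:Main}]\label{theorem:Refinement}
Theorem~\ref{theorem:Main} remains true if $I$ is replaced by the set of $\kk$-isomorphism classes of finite extensions $L/\kk$ with $[L:\kk]\geq3$.
\end{theorem}

The work closest in spirit to ours is that of Lin, Shinder and Zimmermann \cite{LSZ23}. They compare the orbits blown up and blown down by a birational self-map of a surface, using Galois representations on cohomology together with the classification of Sarkisov links, and show that these orbits are the same. Here the intersection form matches the orbits directly (see Corollary~\ref{corollary:Centers}), and the matching carries a sign. The study of Picard lattices through Galois actions and root systems goes back to Manin \cite{Man86}. The sign comes from the classical fact that $\Aut(A_{n-1})=\Sym_n\times\{\pm1\}$ for $n\geq3$ \cite[Planche I]{Bou68}, which we reprove in the form needed. The use of $J$, of its factorization through Hirzebruch surfaces, and of the Artin--Schreier theorem is taken from \cite{Sch22}. That paper also describes the relations between Sarkisov links and constructs homomorphisms to free products. We neither use nor reprove those results.

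\medskip
Section~\ref{section:Preliminaries} collects standard facts. In Section~\ref{section:Roots} we match the orbits, and in Section~\ref{section:Homomorphism} we deduce Theorems~\ref{theorem:Groupoid} and~\ref{theorem:Main}. Section~\ref{section:Refinement}, which is not needed for these two theorems, contains the proof of Theorem~\ref{theorem:Refinement} and two by-products.

\section{Preliminaries}\label{section:Preliminaries}

Throughout, $\kk$ is a perfect field and $\Gamma=\Gal(\kb/\kk)$. Surfaces are smooth, projective and rational over $\kk$, and maps between them are defined over $\kk$. Points and divisors are taken over $\kb$. In particular, $\Pic(X)$ denotes the Picard group of $X_{\kb}$. It is a free abelian group, on which $\Gamma$ acts preserving the intersection form.

\subsection{Split surfaces}

\begin{definition}
A surface $X$ is \emph{split} if $\Gamma$ acts trivially on $\Pic(X)$.
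\end{definition}

\begin{example}\label{example:Split}
The plane is split. For $m\geq1$, the Hirzebruch surface $\FF_m$ is obtained by gluing two copies of $\PP^1\times\mathbb{A}^1$, with coordinates $(x,y)$ and $(u,v)=(x/y^m,1/y)$. Its Picard group is generated by the section $x=\infty$ and the fiber $y=\infty$, so it is split as well.
\end{example}

\subsection{Exceptional classes}

We use two classical facts \cite[Tags 0C5R and 0C5S]{Stacks}. First, every birational morphism of surfaces is a composition of blow-ups of Galois orbits of points. Second, every birational map $\varphi\colon X\dashto Y$ has a \emph{resolution}, that is, a pair of birational morphisms $\pi\colon Z\to X$ and $\rho\colon Z\to Y$ from a surface $Z$, with $\rho=\varphi\circ\pi$.

Let $\pi\colon Z\to X$ be a birational morphism. Each point that it blows up, infinitely near points included, gives an \emph{exceptional class} in $\Pic(Z)$: the class of the total transform of its exceptional curve. We write $\EE(\pi)$ for the set of these classes. By \cite[V.3.2]{Har77} there is an orthogonal decomposition
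\begin{equation}\label{eq:Pic}
\Pic(Z)=\pi^*\Pic(X)\oplus\bigoplus_{e\in\EE(\pi)}\ZZ e,\qquad e^2=-1.
\end{equation}
The set $\EE(\pi)$ does not depend on the order of the blow-ups, since it consists of the classes $e$ orthogonal to $\pi^*\Pic(X)$ with $e^2=K_Z\cdot e=-1$. The group $\Gamma$ permutes $\EE(\pi)$ as it permutes the blown-up points. If $\mu\colon W\to Z$ is another birational morphism, then
\begin{equation}\label{eq:Composition}
\EE(\pi\circ\mu)=\mu^*\EE(\pi)\sqcup\EE(\mu).
\end{equation}

\subsection{Large Galois orbits}

\begin{lemma}[cf.\ {\cite[Section 4]{Sch22}}]\label{lemma:Large}
If $[\kb:\kk]>2$, then there are irreducible polynomials over $\kk$ of arbitrarily large degree.
\end{lemma}

\begin{proof}
Otherwise, by the primitive element theorem, the finite extensions of $\kk$ have bounded degree. One of maximal degree is algebraically closed, so $[\kb:\kk]$ is finite. The Artin--Schreier theorem \cite[Chapter VI, Corollary 9.3]{Lan02} says that in this case $[\kb:\kk]\leq2$.
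\end{proof}

\section{Roots}\label{section:Roots}

\begin{definition}
For a surface $Z$, let $\Lambda(Z)\subset\Pic(Z)$ be the subgroup generated by the classes $\sigma(D)-D$, where $\sigma\in\Gamma$ and $D\in\Pic(Z)$. A \emph{root} of $Z$ is an element $r\in\Lambda(Z)$ with $r^2=-2$.
\end{definition}

This definition involves no morphism. However, any birational morphism to a split surface computes the roots.

\begin{lemma}\label{lemma:Roots}
Let $\pi\colon Z\to X$ be a birational morphism with $X$ split. The roots of $Z$ are exactly the differences $a-b$, where $a$ and $b$ are distinct elements of the same orbit in $\EE(\pi)$.
\end{lemma}

\begin{proof}
In \eqref{eq:Pic}, the group $\Gamma$ fixes $\pi^*\Pic(X)$ pointwise and permutes $\EE(\pi)$. Hence $\Lambda(Z)$ consists of the combinations $\sum_{e\in\EE(\pi)}m_ee$ whose integer coefficients add up to $0$ on each orbit. Such a combination has square $-\sum m_e^2$. This equals $-2$ exactly when there are just two non-zero coefficients, both $\pm1$. They then have opposite signs and belong to the same orbit.
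\end{proof}

For $S\subset\Pic(Z)$, $c\in\Pic(Z)$ and $\varepsilon=\pm1$, we write $c+\varepsilon S=\{c+\varepsilon s\mid s\in S\}$.

\begin{proposition}\label{proposition:Matching}
Let $\pi\colon Z\to X$ and $\rho\colon Z\to Y$ be birational morphisms to split surfaces, and let $\omega\subset\EE(\pi)$ be an orbit of size $n\geq2$. There is a unique orbit $\omega'\subset\EE(\rho)$ such that
\[
\omega=c+\varepsilon\,\omega'\qquad\text{for some $c\in\Pic(Z)$ and $\varepsilon=\pm1$.}
\]
If $n\geq3$, the sign $\varepsilon$ is unique too.
\end{proposition}

\begin{proof}
Write $\omega=\{e_1,\dots,e_n\}$. By Lemma~\ref{lemma:Roots}, applied first to $\pi$ and then to $\rho$, we have
\[
e_i-e_1=a_i-b_i\qquad(2\leq i\leq n),
\]
where $a_i$ and $b_i$ lie in a common orbit of $\EE(\rho)$. For $i\neq j$,
\[
(a_i-b_i)\cdot(a_j-b_j)=(e_i-e_1)\cdot(e_j-e_1)=-1.
\]
Distinct elements of $\EE(\rho)$ are orthogonal, so this forces $a_i=a_j$ or $b_i=b_j$. It follows that all the $b_i$ are equal or all the $a_i$ are equal. Indeed, if $b_i\neq b_j$, then $a_i=a_j$, and every $b_l$ differs from $b_i$ or from $b_j$, which gives $a_l=a_i$. Denoting the common value by $b$ or by $a$, we get
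\[
\omega=(e_1-b)+\{b,a_2,\dots,a_n\}\qquad\text{or}\qquad\omega=(e_1+a)-\{a,b_2,\dots,b_n\}.
\]
In both cases $\omega=c+\varepsilon S$, where $S$ is a subset of a single orbit $\omega'\subset\EE(\rho)$.

Exchanging $\pi$ and $\rho$, we see that $\omega'$ is in turn, up to sign and translation, a subset of an orbit $\tilde\omega\subset\EE(\pi)$. Then $e_2-e_1$ is a difference of two elements of $\tilde\omega$, so $\tilde\omega=\omega$ because $\EE(\pi)$ is linearly independent. Thus $|\omega'|\leq n$, and $S=\omega'$.

The orbit $\omega'$ is unique, since $e_2-e_1$ can be written in only one way as a difference of two elements of $\EE(\rho)$. Finally, suppose that both signs occur. Then $\omega'=d-\omega'$ for some class $d$, so every $a\in\omega'$ satisfies $d=a+a'$ for some $a'\in\omega'$. By linear independence, $d$ determines the set $\{a,a'\}$. Hence $n\leq2$.
\end{proof}

The relation between $\omega$ and $\omega'$ is symmetric. Therefore $\omega\mapsto\omega'$ is a bijection from the orbits of size $n$ in $\EE(\pi)$ to the orbits of size $n$ in $\EE(\rho)$.

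\begin{definition}
In the situation of Proposition~\ref{proposition:Matching}, with $n\geq3$, the orbit $\omega$ is \emph{reversed} if $\varepsilon=-1$. We denote by $\chi_n(\pi,\rho)\in\ZZ/2\ZZ$ the number of reversed orbits of size $n$ in $\EE(\pi)$, modulo $2$.
\end{definition}

\section{Group homomorphism}\label{section:Homomorphism}

\begin{proof}[Proof of Theorem~\ref{theorem:Groupoid}]
Let $(\pi,\rho)$ be a resolution of $\varphi\colon X\dashto Y$ with source $Z$, and let $\mu\colon W\to Z$ be a birational morphism. We compare $\EE(\pi\circ\mu)$ and $\EE(\rho\circ\mu)$ using \eqref{eq:Composition}. Each relation $\omega=c+\varepsilon\omega'$ on $Z$ pulls back to a relation on $W$ with the same sign. The remaining orbits are those of $\EE(\mu)$, and each of them is matched with itself, with sign $+1$. So $\chi_n(\pi\circ\mu,\rho\circ\mu)=\chi_n(\pi,\rho)$. Any two resolutions of $\varphi$ are dominated by a third, so $\chi_n(\varphi)=\chi_n(\pi,\rho)$ is well defined.

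Given also $\psi\colon Y\dashto T$, choose $Z$ with birational morphisms $\pi,\rho,\tau$ to $X,Y,T$ such that $(\pi,\rho)$ resolves $\varphi$ and $(\rho,\tau)$ resolves $\psi$. Then $(\pi,\tau)$ resolves $\psi\circ\varphi$. If $\omega=c+\varepsilon\omega'$ and $\omega'=c'+\varepsilon'\omega''$ are matched orbits of size $n$ for $\pi$, $\rho$ and $\tau$, then
\[
\omega=(c+\varepsilon c')+\varepsilon\varepsilon'\,\omega''.
\]
So the signs multiply. Taking the product over all $\omega$, and using that $\omega\mapsto\omega'$ is bijective, we obtain $\chi_n(\pi,\tau)=\chi_n(\pi,\rho)+\chi_n(\rho,\tau)$.
\end{proof}

Note that $\chi_n(\varphi)=0$ if some resolution of $\varphi$ blows up no orbit of size $n$. In particular, $\chi_n$ vanishes on isomorphisms, and for a given $\varphi$ only finitely many $\chi_n(\varphi)$ are non-zero.

\begin{example}\label{example:Elementary}
Let $p\in\kk[y]$ be irreducible of degree $d$. As $\kk$ is perfect, its zeros $t_1,\dots,t_d$ are simple and form one orbit. In the coordinates of Example~\ref{example:Split}, consider
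\[
\theta_p\colon\FF_1\dashto\FF_{d+1},\qquad(x,y)\mapsto(xp(y),y).
\]
In the second charts this map reads $(u,v)\mapsto(u\,v^dp(1/v),v)$, so it is a local isomorphism along the fiber $y=\infty$. Hence $\theta_p$ is the elementary transformation given by the blow-up $\pi$ of the points $(x,y)=(\infty,t_i)$, followed by the contraction $\rho$ of the strict transforms of the fibers $y=t_i$. If $F$ denotes the class of a fiber, then
\[
\EE(\pi)=\{e_1,\dots,e_d\}\qquad\text{and}\qquad\EE(\rho)=\{F-e_1,\dots,F-e_d\}.
\]
Each of these sets is a single orbit, and $\EE(\pi)=F-\EE(\rho)$. So for $n\geq3$ we have $\chi_n(\theta_p)=1$ if and only if $n=d$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:Main}]
The set $I$ is infinite by Lemma~\ref{lemma:Large}. By Theorem~\ref{theorem:Groupoid} and the observation after its proof, $\chi=(\chi_n)_{n\in I}$ is a homomorphism from $\Bir_\kk(\PP^2)$ to $\bigoplus_I\ZZ/2\ZZ$ that is trivial on $\PGL_3(\kk)$.

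Let $\alpha_m\colon\FF_m\dashto\PP^2$ be the map $(x,y)\mapsto[x:y:1]$. The map $\alpha_1$ is the blow-up of the $\kk$-point $[1:0:0]$. The map $\alpha_{m+1}^{-1}\circ\alpha_m$ is the identity in the first charts and reads $(u,v)\mapsto(uv,v)$ in the second, so it is an elementary transformation at a $\kk$-point. Hence $\chi_n(\alpha_m)=0$ for all $m\geq1$ and $n\geq3$.

Now let $d\in I$, and choose an irreducible $p\in\kk[y]$ of degree $d$. The element $(x,y)\mapsto(xp(y),y)$ of $J$ equals $\alpha_{d+1}\circ\theta_p\circ\alpha_1^{-1}$. By Example~\ref{example:Elementary}, its image under $\chi$ is the generator indexed by $d$. So $\chi$ is surjective on $J$.

Thus $\Bir_\kk(\PP^2)$ has a non-trivial abelian quotient, and the kernel of $\chi$ is a proper normal subgroup containing $\PGL_3(\kk)$.
\end{proof}

\section{Refinement}\label{section:Refinement}

\begin{lemma}\label{lemma:Equivariant}
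In Proposition~\ref{proposition:Matching}, the orbits $\omega$ and $\omega'$ are isomorphic as $\Gamma$-sets.
\end{lemma}

\begin{proof}
The class $nc=\sum_{e\in\omega}e-\varepsilon\sum_{a\in\omega'}a$ is fixed by $\Gamma$. As $\Pic(Z)$ is torsion-free, $c$ is fixed too. So the bijection $a\mapsto c+\varepsilon a$ from $\omega'$ to $\omega$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Refinement}]
Every orbit is isomorphic to $\Hom_\kk(L,\kb)$ for a finite extension $L/\kk$ that is unique up to $\kk$-isomorphism. Call $L$ the \emph{type} of the orbit. For $[L:\kk]\geq3$, let $\chi_L$ count the reversed orbits of type $L$ modulo $2$. Matched orbits have the same type by Lemma~\ref{lemma:Equivariant}, so the proof of Theorem~\ref{theorem:Groupoid} applies unchanged to $\chi_L$. The orbit in Example~\ref{example:Elementary} has type $\kk[y]/(p)$, and every $L$ is of this form by the primitive element theorem. We conclude as in the proof of Theorem~\ref{theorem:Main}.
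\end{proof}

The same lemma recovers the main theorem of \cite{LSZ23} in the case of the plane.

\begin{corollary}\label{corollary:Centers}
If $(\pi,\rho)$ resolves an element of $\Bir_\kk(\PP^2)$, then the points blown up by $\pi$ and the points blown up by $\rho$ form isomorphic $\Gamma$-sets.
\end{corollary}

\begin{proof}
Proposition~\ref{proposition:Matching} and Lemma~\ref{lemma:Equivariant} match the orbits of size at least $2$. The numbers of fixed points then agree as well, since $|\EE(\pi)|=|\EE(\rho)|$ by \eqref{eq:Pic}.
\end{proof}

\begin{remark}
Let $\pi\colon Z\to\PP^2$ be the blow-up of an orbit of size $7$ or $8$ in general position. The Geiser or Bertini involution of the del Pezzo surface $Z$ sends each $e\in\EE(\pi)$ to $-K_Z-e$ or to $-2K_Z-e$, respectively \cite[Sections 8.7 and 8.8]{Dol12}. The orbit is therefore reversed. So $\chi_8$ is non-zero on the Bertini involutions studied in \cite{LZ20}, and $\chi_7$ is non-zero on the Geiser involutions whose seven base points form one orbit. The possibility of a homomorphism detecting the latter is raised in the introduction of \cite{LZ20}.
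\end{remark}

\end{document}
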